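\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ho}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\Dh}{\Delta_{\mathcal H}}
\newcommand{\Dc}{\Delta^c_{\mathcal H,\mathcal H}}
\newcommand{\Exp}{\exp^{\nabla}}
\newcommand{\ang}[1]{\left\langle #1\right\rangle}

\title{A short proof of the sub-Laplacian comparison theorem on Riemannian foliations with minimal leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Baudoin's upper bound for the horizontal Laplacian of the Riemannian distance on a Riemannian foliation with minimal leaves. A minimizing geodesic is deformed along the geodesics of the adapted connection, and its energy is differentiated twice. The Ricci-like tensor of the theorem appears at once. The proof uses no Levi-Civita curvature, Jacobi field, index lemma or Bochner formula. It also gives the two-point comparison theorem and the diameter bound.
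\end{abstract}

\tableofcontents

\section{Introduction}

On a Riemannian manifold, a lower bound on the Ricci curvature gives an upper bound on the Laplacian of the distance. Baudoin \cite{B} proved a version of this for the horizontal Laplacian $\Dh$ of a Riemannian foliation with minimal leaves, a setting that contains every Carnot group. Totally geodesic foliations had been treated in \cite{BGKT,BGKNT}. The role of the Ricci curvature is played by a tensor $\mathfrak R$, which is a sum of five terms built from the curvature and torsion of a connection $\nabla$ adapted to the foliation.

We know of two proofs, and in both most of the work goes into making $\mathfrak R$ appear. The original one starts from the index lemma for the Levi-Civita connection. It expresses the curvature of that connection through $\nabla$ and then converts the index form term by term \cite[Lemma 2.5, Proposition 2.6]{B}. The second, by Baudoin and Yang \cite[Theorem 4.1]{BY}, covers more general foliations. It establishes horizontal and vertical Bochner formulas, deduces a curvature dimension inequality, and integrates the resulting differential inequality along a geodesic from the pole. For totally geodesic leaves, the computation is shortened in \cite{BGKT} by an index lemma for metric connections with metric adjoint. Since $\nabla$ is not of that type, an auxiliary connection is needed there, and its curvature must again be converted.

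Our observation is that the whole argument can be carried out with $\nabla$ alone. Any family of curves bounds the distance from above, so we are free to choose the family whose transversal curves are $\nabla$-geodesics. Differentiating its energy twice takes only the definitions of torsion and curvature. Four of the five terms of $\mathfrak R$ come out as they stand, and the fifth comes from completing a square. Nothing has to cancel, and the geodesic equation of the central curve is never used.

The other ingredients are borrowed. Bounding the distance by the energy of a variation is the classical method of Synge and Myers, see \cite{Myers} and \cite[Chapter 9]{dC}; it is used for Hessian bounds in \cite{CMS}, for instance. The connection is Hladky's \cite{Hladky}. The skewed parallel frame and the test functions are those of \cite{BGKT,B}.

\subsection*{Main results}

Let $n$ be the rank of the horizontal bundle and suppose that $\mathfrak R(U,U)\ge K|U|^2$ on $TM$. We prove a single inequality, Proposition \ref{prop}, which depends on a test function. Three choices of that function give the following results of \cite{B}.

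\begin{itemize}
\item \textbf{Horizontal Laplacian comparison.} Theorem \ref{main} is the main theorem \cite[Theorem 2.13]{B}, with the same tensor and the same constants.

\item \textbf{Comparison for the coupled Laplacian.} Theorem \ref{coupled} is the two-point estimate \cite[Theorem 2.14]{B}, with a misprinted prefactor corrected.

\item \textbf{Diameter bound.} Corollary \ref{myers} states that $\mathrm{diam}(M)\le\pi\sqrt{n/K}$ when $K>0$.
\end{itemize}

\subsection*{Outlook}

The energy computation is valid for any metric connection that preserves a sub-bundle and whose torsion takes values in the orthogonal complement. Minimality of the leaves serves only to identify $\Dh$. We do not revisit the probabilistic applications in \cite{B}, or the extension in \cite{BY} to non-minimal leaves and metrics that are not bundle-like.

\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item $\ang{\cdot,\cdot}$, $|\cdot|$, $d$ and $D$ are the inner product, norm, distance and Levi-Civita connection of the metric $g$.
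\item $\mathcal L$ stands for Lie differentiation and $\nabla\varphi$ for the gradient of a function $\varphi$.
\end{itemize}

\section{The horizontal Laplacian comparison}

\subsection{Framework}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n+m$, foliated by leaves of dimension $m$. Write $\V$ for the bundle tangent to the leaves, $\Ho$ for its orthogonal complement, and $u_\V$, $u_\Ho$ for the vertical and horizontal components of a vector $u$. We make two assumptions:
\begin{itemize}
\item $g$ is bundle-like: $(\mathcal L_Zg)(X,X)=0$ for $Z$ vertical and $X$ horizontal;
\item the leaves are minimal: $\sum_j D_{Z_j}Z_j$ is vertical for every local orthonormal frame $Z_1,\dots,Z_m$ of $\V$.
\end{itemize}
In \cite{B} the leaves are also closed and $\Ho$ is bracket generating. We need neither condition.

From Riemannian geometry we use the Hopf--Rinow theorem and the following basic property of the cut locus \cite[Chapter 13]{dC}. If $q\ne p$ is outside the cut locus of $p$, then the minimizing geodesic from $p$ to $q$ is unique, it still minimizes a little beyond $q$, and $d$ is smooth near $(p,q)$.

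\subsection{The adapted connection and the horizontal Laplacian}

This subsection recalls the objects that enter the statement. For horizontal fields $X,X'$ and vertical fields $Z,Z'$, the connection of \cite{Hladky,B} is given by
\begin{align*}
\nabla_XX'&=(D_XX')_\Ho, & \nabla_ZX&=[Z,X]_\Ho,\\
\nabla_ZZ'&=(D_ZZ')_\V, & \nabla_XZ&=[X,Z]_\V+C_XZ,
\end{align*}
where $C_XZ$ is the vertical vector with $\ang{C_XZ,Z'}=\frac12(\mathcal L_Xg)(Z,Z')$. Its torsion, its curvature and the skew-symmetric maps $J_U$ are defined by
\begin{gather*}
T(A,B)=\nabla_AB-\nabla_BA-[A,B],\qquad R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]},\\
\ang{J_UA,B}=\ang{U,T(A,B)}.
\end{gather*}
We will use three properties:
\begin{equation}\label{props}
\nabla \text{ preserves } \Ho \text{ and } \V,\qquad \nabla g=0,\qquad T \text{ takes values in } \V.
\end{equation}
The first is clear. Given the first and $Dg=0$, the second reduces to
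\begin{align*}
(\nabla_Zg)(X,X)&=(\mathcal L_Zg)(X,X)=0,\\
(\nabla_Xg)(Z,Z)&=(\mathcal L_Xg)(Z,Z)-2\ang{C_XZ,Z}=0.
\end{align*}
The third holds because $T(X,X')=-[X,X']_\V$, $T(X,Z)=C_XZ$ and $T(Z,Z')=0$.

For $v\in TM$ and small $s$, let $s\mapsto\Exp(sv)$ be the $\nabla$-geodesic with initial velocity $v$, that is, the solution of $\nabla_{\dot\sigma}\dot\sigma=0$, $\dot\sigma(0)=v$. The horizontal Laplacian is $\Dh\varphi=\mathrm{div}\big((\nabla\varphi)_\Ho\big)$, where the divergence is taken for the Riemannian volume.

\begin{lemma}\label{laplace}
If $\varphi$ is smooth near $x$ and $v_1,\dots,v_n$ is an orthonormal basis of $\Ho_x$, then
\[
\Dh\varphi(x)=\sum_{i=1}^n\frac{d^2}{ds^2}\Big|_{s=0}\varphi\big(\Exp(sv_i)\big).
\]
\end{lemma}

\begin{proof}
Put $W=(\nabla\varphi)_\Ho$. By minimality, $\sum_j\ang{D_{Z_j}W,Z_j}=-\sum_j\ang{W,D_{Z_j}Z_j}=0$. Hence
\[
\Dh\varphi(x)=\sum_i\ang{D_{v_i}W,v_i}=\sum_i\ang{\nabla_{v_i}\nabla\varphi,v_i}.
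\]
Along a $\nabla$-geodesic $\sigma$ one has $(\varphi\circ\sigma)''=\ang{\nabla\varphi,\dot\sigma}'=\ang{\nabla_{\dot\sigma}\nabla\varphi,\dot\sigma}$, which gives the formula.
\end{proof}

\subsection{The tensor $\mathfrak R$ and the energy in horizontal directions}

Only the quadratic form of $\mathfrak R$ enters the theorem. By its definition in \cite[Section 2.4]{B}, it is
\[
\mathfrak R(U,U)=\sum_{i=1}^n k(U,X_i),
\]
where $X_1,\dots,X_n$ is any orthonormal basis of the horizontal space and
\begin{equation}\label{k}
\begin{split}
k(U,X)={}&\ang{R(U,X)X-(\nabla_XT)(X,U)-T(T(U,X),X),\,U}\\
&-|T(X,U)|^2+\tfrac14|(J_UX)_\Ho|^2.
\end{split}
\end{equation}
Note that $k(U,X)$ is quadratic in $X$. The next lemma is the only curvature computation in the proof.

\begin{lemma}\label{energy}
Let $Y$ be a smooth horizontal field along a smooth curve $\gamma:[0,r]\to M$, and let $c(s,t)=\Exp(sY(t))$. Then
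\[
\frac12\frac{\partial^2}{\partial s^2}\Big|_{s=0}|\partial_tc|^2
=\left|\nabla_{\dot\gamma}Y+\tfrac12(J_{\dot\gamma}Y)_\Ho\right|^2-k(\dot\gamma,Y).
\]
\end{lemma}

\begin{proof}
By compactness, $c$ is defined and smooth on some $(-\varepsilon,\varepsilon)\times[0,r]$. Write $U=\partial_tc$ and extend $Y$ as $\partial_sc$, so that $\nabla_sY=0$. The definitions of torsion and curvature give
\[
\nabla_sU=\nabla_tY+T(Y,U),\qquad \nabla_s\nabla_tY=R(Y,U)Y.
\]
Differentiating the first identity in $s$, we get
\[
\nabla_s\nabla_sU=R(Y,U)Y+(\nabla_YT)(Y,U)+T(Y,T(Y,U))+T(Y,\nabla_tY).
\]
At $s=0$ the vector $\nabla_tY$ is horizontal and $T(Y,U)$ is vertical, by \eqref{props}. Since $\nabla$ is metric and $R$, $T$ are antisymmetric, it follows that at $s=0$
\begin{align*}
\tfrac12\partial_s^2|U|^2
&=|\nabla_sU|^2+\ang{\nabla_s\nabla_sU,U}\\
&=|\nabla_tY|^2+\ang{(J_UY)_\Ho,\nabla_tY}+|T(Y,U)|^2\\
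&\qquad-\ang{R(U,Y)Y-(\nabla_YT)(Y,U)-T(T(U,Y),Y),\,U}.
\end{align*}
Complete the square in the first two terms and compare with \eqref{k}.
\end{proof}

In view of the square in Lemma \ref{energy}, call an orthonormal frame $X_1,\dots,X_n$ of $\Ho$ along $\gamma$ \emph{skewed parallel} if
\[
\nabla_{\dot\gamma}X_i+\tfrac12(J_{\dot\gamma}X_i)_\Ho=0.
\]
This is a linear differential equation in $\Ho$. It preserves inner products because $J_{\dot\gamma}$ is skew-symmetric. So every orthonormal basis of $\Ho_{\gamma(0)}$ extends to such a frame.

\subsection{Comparison theorems}

From now on we fix $K\in\mathbb R$ and consider the hypothesis
\begin{equation}\label{hyp}
\mathfrak R(U,U)\ge K|U|^2\qquad\text{for all } U\in TM.
\end{equation}

\begin{proposition}\label{prop}
Assume \eqref{hyp}. Let $\gamma:[0,r]\to M$ be a minimizing unit speed Riemannian geodesic with a skewed parallel frame $X_1,\dots,X_n$. Given a smooth $f:[0,r]\to\mathbb R$, set
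\[
c_i(s,t)=\Exp\big(sf(t)X_i(t)\big),\qquad \delta_i(s)=d\big(c_i(s,0),c_i(s,r)\big).
\]
If the functions $\delta_i$ are smooth near $0$, then
\begin{equation}\label{key}
\sum_{i=1}^n\delta_i''(0)\le\int_0^r\big(nf'^2-Kf^2\big)\,dt.
\end{equation}
When $nf''+Kf=0$, the right-hand side equals $n\,[ff']_0^r$.
\end{proposition}

\begin{proof}
We have
\[
\delta_i(s)\le\int_0^r|\partial_tc_i|\,dt\le\frac12\int_0^r\big(1+|\partial_tc_i|^2\big)\,dt,
\]
with equality at $s=0$. The second derivatives at $0$ of the two outer terms are therefore in the same order. Lemma \ref{energy} with $Y=fX_i$ then gives
\[
\delta_i''(0)\le\int_0^r\big(f'^2-f^2k(\dot\gamma,X_i)\big)\,dt.
\]
Sum over $i$ and use \eqref{hyp}. If $nf''+Kf=0$, the integrand in \eqref{key} is $n(ff')'$.
\end{proof}

Let $\mathfrak s$ be the solution of $n\mathfrak s''+K\mathfrak s=0$ with $\mathfrak s(0)=0$ and $\mathfrak s'(0)=1$. It is a positive multiple of $\sin(\sqrt{K/n}\,t)$, $t$ or $\sinh(\sqrt{|K|/n}\,t)$, according as $K>0$, $K=0$ or $K<0$.

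\begin{theorem}\label{main}
Assume \eqref{hyp}. Fix $p\in M$ and put $r_p=d(p,\cdot)$. At every point $x\ne p$ outside the cut locus of $p$,
\[
\Dh r_p(x)\le
\begin{cases}
\sqrt{nK}\,\cot\Big(\sqrt{\frac Kn}\,r_p(x)\Big)&\text{if }K>0,\\[4pt]
\dfrac n{r_p(x)}&\text{if }K=0,\\[8pt]
\sqrt{n|K|}\,\coth\Big(\sqrt{\frac{|K|}n}\,r_p(x)\Big)&\text{if }K<0.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $\gamma:[0,r]\to M$ be the minimizing unit speed geodesic from $p$ to $x$. We first check that $\mathfrak s(r)>0$, which is in question only for $K>0$. In that case apply \eqref{key} to any minimizing geodesic, of length $\ell>0$ say, with $f(t)=\sin(\pi t/\ell)$. The $\delta_i$ are constant, so $0\le\frac\ell2(n\pi^2/\ell^2-K)$, that is,
\begin{equation}\label{length}
\ell\le\pi\sqrt{n/K}.
\end{equation}
Since $\gamma$ minimizes beyond $x$, we get $r<\pi\sqrt{n/K}$, and so $\mathfrak s(r)>0$.

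Now apply \eqref{key} to $\gamma$ with $f=\mathfrak s/\mathfrak s(r)$. Here $\delta_i(s)=r_p\big(\Exp(sX_i(r))\big)$, which is smooth near $0$. By Lemma \ref{laplace},
\[
\Dh r_p(x)=\sum_{i=1}^n\delta_i''(0)\le n\,[ff']_0^r=n\,\frac{\mathfrak s'(r)}{\mathfrak s(r)}.
\]
This is the stated bound.
\end{proof}

The proof of the main theorem is now complete. The two-point estimate is obtained by moving both ends of the geodesic. Let $q\neq p$ be outside the cut locus of $p$, and let $X_1,\dots,X_n$ be a skewed parallel frame along the minimizing unit speed geodesic $\gamma:[0,r]\to M$ from $p$ to $q$. The coupled horizontal Laplacian of \cite{B} acts on functions $F$ smooth near $(p,q)$ by
\[
\Dc F(p,q)=\Dh^1F(p,q)+\Dh^2F(p,q)+2\sum_{i=1}^nX_i(0)^1X_i(r)^2F(p,q),
\]
where each superscript names the variable being differentiated.

\begin{theorem}\label{coupled}
Assume \eqref{hyp}. For $p,q$ as above and $r=d(p,q)$,
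\[
\Dc d(p,q)\le
\begin{cases}
-2\sqrt{nK}\,\tan\Big(\sqrt{\frac Kn}\,\frac r2\Big)&\text{if }K>0,\\[4pt]
0&\text{if }K=0,\\[4pt]
2\sqrt{n|K|}\,\tanh\Big(\sqrt{\frac{|K|}n}\,\frac r2\Big)&\text{if }K<0.
\end{cases}
\]
\end{theorem}

\begin{proof}
We saw that $r<\pi\sqrt{n/K}$ when $K>0$, so $\mathfrak s'(r/2)>0$ in all cases. Take $f(t)=\mathfrak s'(t-r/2)/\mathfrak s'(r/2)$. Then $nf''+Kf=0$ and $f(0)=f(r)=1$. The chain rule, Lemma \ref{laplace} and \eqref{key} give
\[
\Dc d(p,q)=\sum_{i=1}^n\delta_i''(0)\le n\,[ff']_0^r=-2K\,\frac{\mathfrak s(r/2)}{\mathfrak s'(r/2)}.\qedhere
\]
\end{proof}

\begin{remark}
In \cite[Theorem 2.14]{B} the prefactor is printed as $2n\sqrt{|K|}$ instead of $2\sqrt{n|K|}$, although the proof there also ends with the integral in \eqref{key}. For $K\le0$, Theorem \ref{coupled} implies the printed bound. For $K>0$ the printed bound fails in the following example, which plays no part in the proofs.
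\end{remark}

\begin{example}[A Berger sphere]
Give $\mathbf{SU}(2)$ the metric with a left-invariant orthonormal frame satisfying
\[
[X,Y]=2Z,\qquad [Y,Z]=3X,\qquad [Z,X]=3Y,
\]
and let $Z$ span $\V$. As $Z$ is a unit Killing field, the metric is bundle-like and the leaves are geodesics. The only nonzero covariant derivatives in this frame are $\nabla_ZX=3Y$ and $\nabla_ZY=-3X$. Thus $T(X,Y)=-2Z$, $T(Z,\cdot)=0$, $\nabla T=0$, $R(X,Y)Y=6X$ and $R(Z,\cdot)=0$. Therefore
\[
\mathfrak R(U,U)=(6-4)|U_\Ho|^2+2|U_\V|^2=2|U|^2,
\]
and \eqref{hyp} holds with $K=n=2$.

By Koszul's formula, horizontal $\nabla$-geodesics are Riemannian geodesics, skewed parallel frames along a leaf are $D$-parallel, and every plane containing $Z$ has sectional curvature $1$. Along a leaf, the fields $fX_i$ with $f''+f=0$ are therefore normal Jacobi fields, and \eqref{key} is an equality for them on short segments. So for nearby distinct points $p,q$ of a leaf,
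\[
\Dh r_p(q)=2\cot r,\qquad \Dc d(p,q)=-4\tan(r/2).
\]
These are the bounds of Theorems \ref{main} and \ref{coupled}.
\end{example}

\subsection{The Bonnet--Myers type bound}

The diameter estimate \cite[Corollary 2.15]{B} was obtained along the way.

\begin{corollary}\label{myers}
If \eqref{hyp} holds with $K>0$, then $\mathrm{diam}(M)\le\pi\sqrt{n/K}$ and $M$ is compact.
\end{corollary}

\begin{proof}
By the Hopf--Rinow theorem, any two distinct points are joined by a minimizing geodesic, and its length obeys \eqref{length}. A complete Riemannian manifold of finite diameter is compact.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B}
F.~Baudoin, \emph{Sub-Laplacian comparison theorems on Riemannian foliations with minimal leaves and applications}, arXiv:2509.13276 (2025).

\bibitem{BGKNT}
F.~Baudoin, E.~Grong, K.~Kuwada, R.~Neel and A.~Thalmaier, \emph{Radial processes for sub-Riemannian Brownian motions and applications}, Electron. J. Probab. 25 (2020), paper no.~97.

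\bibitem{BGKT}
F.~Baudoin, E.~Grong, K.~Kuwada and A.~Thalmaier, \emph{Sub-Laplacian comparison theorems on totally geodesic Riemannian foliations}, Calc. Var. Partial Differential Equations 58 (2019), paper no.~130.

\bibitem{BY}
F.~Baudoin and G.~Yang, \emph{Sub-Laplacian generalized curvature dimension inequalities on Riemannian foliations}, arXiv:2601.02035 (2026).

\bibitem{dC}
M.~P.~do Carmo, \emph{Riemannian Geometry}, Birkh\"auser, Boston, 1992.

\bibitem{CMS}
D.~Cordero-Erausquin, R.~J.~McCann and M.~Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001), 219--257.

\bibitem{Hladky}
R.~K.~Hladky, \emph{Connections and curvature in sub-Riemannian geometry}, Houston J. Math. 38 (2012), 1107--1134.

\bibitem{Myers}
S.~B.~Myers, \emph{Riemannian manifolds with positive mean curvature}, Duke Math. J. 8 (1941), 401--404.

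\end{thebibliography}
\end{document}
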